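\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ih}{\mathcal{I}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\length}{\mathrm{length}}

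\begin{document}

\title{A direct proof of the Period Conjecture for $1$-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber and W\"ustholz showed that bilinearity and functoriality account for every $\Qbar$-linear relation between $1$-periods. We give a short proof of their theorem in all three of its forms: for $1$-motives, for curves, and for cohomology in degree at most $1$. Two steps become simpler.
\begin{enumerate}
\item The \emph{Analytic Subgroup Theorem} is proved rather than quoted. For a single invariant form, the multiplicity estimate behind it reduces to counting isolated points by B\'ezout's theorem.
\item The \emph{passage from algebraic groups to curves} is made by lifting one path to a product of symmetric powers. Neither Nori's nor Voevodsky's motives are needed.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Prologue}

Many classical transcendence theorems exclude a linear relation, with algebraic coefficients, between integrals of algebraic $1$-forms. Lindemann did this in 1882 for $1$ and $\pi$. Gelfond and Schneider treated two logarithms in 1934, and Schneider went on to elliptic integrals. In 1966 Baker \cite{baker} reached any number of logarithms. W\"ustholz's Analytic Subgroup Theorem \cite{W-subgroup} contains all of these results.

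Kontsevich \cite{kontsevich} proposed a description of the relations that do hold: they should all follow from the formal rules of integration. Huber and W\"ustholz \cite{HW} confirmed this in degree $1$ by combining the Analytic Subgroup Theorem with the theory of motives. Our purpose is to prove their theorem from classical tools.

\section{Introduction}

Varieties, morphisms, subgroups and differential forms are defined over $\Qbar\subset\C$. Varieties may be singular or reducible. A \emph{path} on $X$ is a continuous map $[0,1]\to X(\C)$. It is \emph{admissible} if its end points lie in $X(\Qbar)$.

\subsection{Relations between Periods}

Consider a triple $(X,Y,i)$, where $Y$ is a closed subvariety of $X$ and $i\geq0$. Integration pairs classes $\sigma\in H_i(X(\C),Y(\C);\Q)$ with classes $\omega\in H^i_\dR(X,Y)$. A $1$-motive has a similar pairing, recalled in Section~\ref{sec:motives}. The space of \emph{formal periods} of a class of such objects is the $\Qbar$-vector space generated by symbols $[\sigma,\omega]$, subject to the following relations.
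\begin{enumerate}
\item[(A)] The symbol is $\Q$-linear in $\sigma$ and $\Qbar$-linear in $\omega$.
\item[(B)] $[f_*\sigma,\omega]=[\sigma,f^*\omega]$ for every morphism $f$ between objects of the class.
\item[(C)] $[\partial\sigma,\omega]=[\sigma,\partial\omega]$ for the connecting maps of $X\supset Y\supset Z$, whenever $(X,Y,i+1)$ and $(Y,Z,i)$ both belong to the class.
\end{enumerate}
The \emph{evaluation map} sends $[\sigma,\omega]$ to $\int_\sigma\omega\in\C$.

\begin{thm}[Huber--W\"ustholz {\cite[Theorems 9.10 and 13.3]{HW}}]\label{thm:main}
The evaluation map is injective for each of the following classes:
\begin{enumerate}
\item the $1$-motives over $\Qbar$ up to isogeny, or any full subcategory of them closed under finite direct sums and subobjects;
\item the triples $(C,D,1)$ with $C$ a smooth affine curve and $D$ finite;
\item all triples $(X,Y,i)$ with $i\leq1$.
\end{enumerate}
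\end{thm}

Relation (C) occurs only in (3). Part (1) includes the category $\langle M\rangle$ of subquotients of powers of a single $1$-motive $M$. Morphisms of Hodge structures over $\Qbar$ give valid period relations too, so by (1) they generate the same relations as morphisms of $1$-motives.

\subsection{Method of Proof}

A relation between $1$-periods can be written as a single equation $\omega(u)=0$. Here $\omega$ is an invariant form on a commutative algebraic group $G$, and $u$ is a logarithm of an algebraic point. The first task is to find an algebraic subgroup $H$ which is tangent to $u$ and on which $\omega$ vanishes.

We divide $G$ by a maximal connected subgroup on which $\omega$ vanishes. On the quotient, $\omega$ vanishes on no subvariety of positive dimension. This forces the zeros of high order along $\ker\omega$ of a polynomial to be isolated, and B\'ezout's theorem bounds their number. If $u$ is not zero in the quotient, one extrapolation by Baker's method produces too many of them.

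The second task is to turn $H$ into morphisms of curves. We take for $G$ a product of generalised Jacobians. A translate of the path $\tau\mapsto\exp(\tau u)$ lifts to a product of symmetric powers of the curves, and stays over a coset of $H$. We deform the lift onto algebraic curves lying over that coset. Their coordinate projections are the required morphisms.

\subsection{Comparison with Earlier Work}

In \cite{HW} the Analytic Subgroup Theorem is quoted. Its proof in \cite{W-subgroup} and \cite[Chapter~6]{BW}, like the $p$-adic version in \cite{FP}, rests on the general multiplicity estimates on group varieties \cite{W-mult,philippon}. These construct an obstructing subgroup from translates of subvarieties. Proposition~\ref{prop:mult} takes their place and uses no translates, stabilisers or semistability.

The other devices in Section~\ref{sec:ast} are known. The extrapolation is Baker's. The use of addition laws, the chain of ideals and the length count come from \cite{MW,W-mult,philippon}, which build on work of Nesterenko and of Brownawell and Masser. Division points also appear in W\"ustholz's proof. Lemma~\ref{lem:generate} is classical; compare \cite{ax}.

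Our deduction of part (1) is that of \cite{HW}, shortened by working with the submotive alone; see \cite{hoermann} for its formal side. For part (2), Huber and W\"ustholz use Nori's diagram categories and the theorem of Ayoub and Barbieri-Viale \cite{ABV} that the diagram category of curves is the category of $1$-motives. They also need a comparison of realisations, which goes through Voevodsky's motives. For part (3) they add Nori's Basic Lemma. In \cite[Remark~13.4]{HW} they record that they found no economical way around Nori motives.

Lemma~\ref{lem:paths} and Proposition~\ref{prop:abel} replace all of this. The shape of the proposition is modelled on Abel's addition theorem. The fibration that we use is familiar from Deligne's approach to geometric class field theory \cite{guignard,takeuchi}. Semi-algebraic representatives of homology classes are standard in the theory of periods \cite[Chapter~2]{HMS}. Applying the Analytic Subgroup Theorem to integrals on curves goes back to \cite{W-icm}. The algorithm of \cite{SOW} also works with curves, but takes the results of \cite{HW} as input.

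\subsection{Structure of the Paper}

Section~\ref{sec:found} contains three geometric lemmas. Section~\ref{sec:ast} proves the Analytic Subgroup Theorem; a reader who grants it, as \cite{HW} does, needs only its statement. Section~\ref{sec:motives} proves part (1) of Theorem~\ref{thm:main}, and Section~\ref{sec:varieties} proves parts (2) and (3) independently of it. We also recover the Subgroup Theorem for $1$-motives and the transcendence criterion of \cite{HW}. No result of \cite{HW} is used, and we do not discuss its dimension formulas.

\section{Foundations}\label{sec:found}

\subsection{Commutative Algebraic Groups}

Let $G$ be a connected commutative algebraic group. We identify invariant $1$-forms with linear forms on $\Lie(G)$. Given a path $\gamma$ on $G$, there is a unique $u\in\Lie(G)_\C$ such that $\omega(u)=\int_\gamma\omega$ for all invariant $\omega$. It satisfies $\exp(u)=\gamma(1)-\gamma(0)$.

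By \cite[\S1]{serre-app}, $G$ is a dense open subset of a smooth projective variety $\bar G$ to which the translation action of $G$ extends. In particular, invariant vector fields extend to $\bar G$.

We say that a form \emph{vanishes on} a subvariety $V$ if its pull-back to the smooth locus $V^\circ$ is zero.

\begin{lemma}\label{lem:generate}
If an invariant form $\omega$ vanishes on an irreducible subvariety $V\subset G$ of positive dimension, then it vanishes on a non-zero connected subgroup.
\end{lemma}

\begin{proof}
Let $V_j$ be the closure of the image of
\[ \mu_j:(V^\circ)^{2j}\to G,\qquad (x_i)\mapsto\sum(-1)^ix_i.\]
These sets are irreducible and increase with $j$, so they are eventually equal to some $H\neq0$. We have $H+H\subset H$ and $-H=H$, so $H$ is a connected subgroup. Invariance gives $\mu_j^*\omega=\sum(-1)^i\pr_i^*\omega=0$. For large $j$ the map $\mu_j$ dominates $H$, and it is generically smooth over $H$. Hence $\omega$ vanishes on $H$.
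\end{proof}

\subsection{Generalised Jacobians}\label{ssec:jac}

Let $C$ be a smooth connected curve with smooth completion $\bar C$ of genus $g$. Let $\mm$ be an effective divisor with support $\bar C\smallsetminus C$. Rosenlicht's generalised Jacobian $J$ is a connected commutative algebraic group with the following properties \cite[Chapter~V]{serre-class}.
\begin{itemize}
\item Its points are the divisors of degree $0$ on $C$, modulo the divisors of functions $f\equiv1\bmod\mm$.
\item A base point $x_0\in C(\Qbar)$ defines a morphism $\phi:C\to J$, $x\mapsto x-x_0$.
\item Pull-back by $\phi$ identifies the invariant forms with $H^0(\bar C,\Omega^1(\mm))$.
\end{itemize}
For $\mm=0$ it is the usual Jacobian. The symmetric power $C^{(e)}$ is the smooth variety of effective divisors of degree $e$ on $C$.

\begin{lemma}\label{lem:sym}
Let $C$ be affine and $e\geq2g+\deg\mm$. Then the map $C^{(e)}(\C)\to J(\C)$ given by $\sum x_j\mapsto\sum\phi(x_j)$ is a surjective submersion with connected fibres.
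\end{lemma}

\begin{proof}
Let $E$ be a divisor of degree $e$ on $C_\C$. For degree reasons the Serre dual spaces $H^1(\Oh(E-\mm))$ and $H^0(\Omega^1(\mm-E))$ vanish. The fibre over the class of $E-ex_0$ consists of the divisors $E+\mathrm{div}(f)$ with $f\in H^0(\Oh(E))$ and $f\equiv1\bmod\mm$. By the first vanishing, these $f$ form a non-empty affine space. If $E$ is effective, the cotangent map at $E$ is the restriction $H^0(\Omega^1(\mm))\to H^0(\Omega^1|_E)$. By the second vanishing, it is injective.
\end{proof}

\subsection{Paths}

Put $R=\R\cap\Qbar$. We use the following facts about a semi-algebraic subset of $\R^m$ defined over $R$; see \cite[Chapters 2, 5 and 9]{BCR}. It is locally contractible and its $R$-points are dense. Its connected components are semi-algebraic over $R$. Two $R$-points in one component are joined by a semi-algebraic path defined over $R$.

These facts apply to $X(\C)$ for an affine variety $X$. The $R$-points are then the points of $X(\Qbar)$.

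\begin{lemma}\label{lem:paths}
Every admissible path $\gamma$ on a variety $X$ is homotopic, with fixed end points, to a concatenation of paths $f_k\circ\beta_k$. Here $f_k:B_k\to X$ is a morphism from a smooth connected affine curve and $\beta_k$ is an admissible path on $B_k$.
\end{lemma}

\begin{proof}
Cover $X(\C)$ by connected open sets, each of which is semi-algebraic over $R$ in an affine chart and lies in a contractible subset. Cut $\gamma$ into pieces contained in such sets, and move the cutting points slightly to make them algebraic. Each piece is homotopic to a semi-algebraic path over $R$. So we may assume that $X$ is affine and that $\gamma$ is such a path.

The coordinates of $\gamma(\tau)$ are then piecewise algebraic over $\Qbar(\tau)$. Hence the path $\tau\mapsto(\tau,\gamma(\tau))$ lies on an affine curve $B\subset\A^1\times X$. Being injective, it meets the singular points of $B$ only finitely often. Cut it at these points, which are algebraic. The normalisation of $B$ is finite and is an isomorphism over the smooth locus. Therefore each piece lifts to an admissible path on one of its components.
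\end{proof}

\section{The Analytic Subgroup Theorem}\label{sec:ast}

\subsection{The Statement}

\begin{thm}[W\"ustholz \cite{W-subgroup}]\label{thm:ast}
Let $\omega$ be an invariant form on a connected commutative algebraic group $G$. Let $u\in\Lie(G)_\C$ satisfy $\exp(u)\in G(\Qbar)$ and $\omega(u)=0$. Then $u\in\Lie(H)_\C$ for a connected subgroup $H$ on which $\omega$ vanishes.
\end{thm}

The usual statement for a subspace of $\Lie(G)$ follows by writing the subspace as an intersection of hyperplanes.

Choose $H$ of maximal dimension among the connected subgroups on which $\omega$ vanishes. The form descends to $G/H$. Replacing $G$ by $G/H$, we may assume that
\begin{equation}\label{eq:star}
\text{$\omega$ vanishes on no non-zero connected subgroup of $G$,}
\end{equation}
and we have to show that $u=0$. Suppose for the rest of this section that $u\neq0$. Then $\omega\neq0$ and $n=\dim G\geq2$. Let $\partial_1,\dots,\partial_{n-1}$ be a basis of $\ker\omega\subset\Lie(G)$, viewed as invariant vector fields. The vector $u$ is a $\C$-linear combination of them. For $t\in\Na_0^{n-1}$ we write $\partial^t=\partial_1^{t_1}\cdots\partial_{n-1}^{t_{n-1}}$ and $|t|=\sum t_i$.

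\subsection{Derivatives}

Embed $\bar G$ in $\Pe^\ell$ and put $y_j=X_j/X_0$. We choose coordinates so that the neutral element is $(1:0:\dots:0)$ and $y_1,\dots,y_n$ are algebraically independent on $G$. As $\partial_i$ extends to $\bar G$, we have $\partial_iy_j=R_{ij}(y)$ for polynomials $R_{ij}$. We let $\partial_i$ act on polynomials in $y$ as $\sum_jR_{ij}\,\partial/\partial y_j$.

Addition is a morphism on the irreducible variety $G\times G$. So it is described by a finite set $\Ah$ of tuples $A=(A_0,\dots,A_\ell)$ of bihomogeneous polynomials, which we may take of one bidegree $(a,a)$. For all $x,y\in G$, each $A(x,y)$ is either zero or a coordinate vector of $x+y$, and at least one is non-zero. After scaling the $\partial_i$ and the $A$, all coefficients of the $R_{ij}$ and the $A_j$ are algebraic integers.

Let $P$ be a homogeneous polynomial of degree $D\geq1$. Let $\Ih_k$ be the ideal sheaf on $G$ which is generated on $\{X_j\neq0\}$ by the $\partial^t(P/X_j^D)$ with $|t|\leq k$. By Leibniz's rule this is well defined, and $\partial_i\Ih_k\subset\Ih_{k+1}$. We put
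\[ P_{A,t}(X)=\partial_y^t\,P\bigl(A(X;1,y_1,\dots,y_\ell)\bigr)\Big|_{y=0}.\]
This polynomial is homogeneous of degree $aD$ for every $t$, and it depends linearly on $P$.

\begin{lemma}\label{lem:ideal}
The $P_{A,t}$ with $A\in\Ah$ and $|t|\leq k$ generate $\Ih_k$.
\end{lemma}

\begin{proof}
Work in the chart $X_j=1$ and put $F=P/X_j^D$. For $y\in G$ near the neutral element we have $P(A(x,y))=A_j(x,y)^DF(x+y)$. As the $\partial_i$ are invariant, differentiation gives
\[ P_{A,t}(x)=A_j(x,0)^D\,\partial^tF(x)+\sum_{|t'|<|t|}g_{t'}(x)\,\partial^{t'}F(x)\]
with regular functions $g_{t'}$. At each point of the chart, $A_j(x,0)\neq0$ for some $A$. The claim follows by induction on $k$.
\end{proof}

Let $Q$ be a polynomial, a vector or a number, with algebraic integers as entries. Let $L(Q)$ be the sum of the absolute values of its entries, maximised over the Galois conjugates of $Q$. Put $\lambda(Q)=\max(1,\log L(Q))$. Substituting $A$ into $P$ multiplies $L$ by at most a constant to the power $D$. Each $\partial_i$ raises the degree in $y$ by a bounded amount, and multiplies $L$ by at most a constant times that degree. Hence
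\begin{equation}\label{eq:size}
\lambda(P_{A,t})\leq\lambda(P)+c\,(D+|t|)\log(D+|t|+1)
\end{equation}
with $c$ independent of $P$ and $t$. We also have
\begin{equation}\label{eq:value}
\lambda(Q(\xi))\leq\lambda(Q)+\deg(Q)\,\lambda(\xi).
\end{equation}

\subsection{The Multiplicity Estimate}

We use B\'ezout's theorem in the following form. If an ideal sheaf $\Ih$ on $G$ is generated by homogeneous polynomials of degree $d$, then for each $r\geq1$
\begin{equation}\label{eq:bezout}
\sum_V\length(\Oh_{G,V}/\Ih)\leq d^r\deg\bar G,
\end{equation}
where $V$ runs through the components of codimension $r$ of the zero set of $\Ih$. Indeed, replace the generators by $r$ general linear combinations. The $V$ remain components and the lengths do not decrease. Since $G$ is smooth, the new lengths are intersection multiplicities, and these add up to at most $d^r\deg\bar G$; see \cite[Proposition~8.2, Theorem~12.3]{fulton}.

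Given an integer $T\geq1$, let $Z_k\subset G$ be the zero set of $\Ih_{kT}$. Put $c_0=n!\,a^n\deg\bar G$.

\begin{prop}\label{prop:mult}
Assume that $P$ is not identically zero on $G$ and that $T>c_0D$. Then $Z_n$ has at most $c_0D^n/T^{n-1}$ points.
\end{prop}

\begin{proof}
For $x\in Z_n$ we have
\[ n-1\geq\dim_xZ_0\geq\dots\geq\dim_xZ_n\geq0.\]
Two consecutive dimensions agree. So for some $k<n$ the point $x$ lies on a common irreducible component $V$ of $Z_k$ and $Z_{k+1}$. Let $r$ be the codimension of $V$ and $\pp$ the maximal ideal of $\Oh_{G,V}$. Let $\rho$ be the rank of the linear map
\[ \pp/\pp^2\to(\Oh_{G,V}/\pp)^{n-1},\qquad g\mapsto(\partial_ig)_i.\]
The source is the generic conormal space of $V$, of dimension $r$. The kernel consists of the conormal vectors proportional to $\omega$. If $V$ is a point, then $\rho=n-1$. If $\dim V>0$, then $\omega$ is not conormal, by \eqref{eq:star} and Lemma~\ref{lem:generate}, and so $\rho=r$.

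After renumbering the $\partial_i$, choose $g_1,\dots,g_\rho\in\pp$ with $\partial_ig_j\equiv\delta_{ij}\bmod\pp$ for $i,j\leq\rho$. List the $t\in\Na_0^\rho$ with $|t|\leq T$ as $t(1),\dots,t(q)$, in order of increasing $|t|$. By Leibniz's rule the sets
\[ \mathfrak a_j=\{f\in\Oh_{G,V}\mid\partial^{t(i)}f\in\pp\text{ for all }i\leq j\},\qquad 0\leq j\leq q,\]
are ideals, and the monomial $g^{t(j)}$ lies in $\mathfrak a_{j-1}$ but not in $\mathfrak a_j$. They all contain $\Ih_{kT}$, because $V\subset Z_{k+1}$. Therefore
\[ \length(\Oh_{G,V}/\Ih_{kT})\geq q=\binom{T+\rho}{\rho}\geq\frac{T^\rho}{\rho!}.\]

By Lemma~\ref{lem:ideal} we can apply \eqref{eq:bezout} with $d=aD$. If $\dim V>0$, it gives $(T/D)^r\leq r!\,a^r\deg\bar G\leq c_0$, contrary to the assumption. Hence $V=\{x\}$. For each of the $n$ values of $k$, \eqref{eq:bezout} allows at most $(n-1)!\,(aD)^n\deg\bar G/T^{n-1}$ such points.
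\end{proof}

\subsection{A Schwarz Lemma}

Put $\gamma(z)=\exp(zu)$ for $z\in\C$. For a homogeneous polynomial $Q$ of degree $d$ and a point $x$ with coordinate vector $\xi$, put $\|Q\|(x)=|Q(\xi)|/\|\xi\|^d$, using the Euclidean norm.

\begin{lemma}\label{lem:schwarz}
There is a constant $c$, independent of $Q$, $S$ and $T$, with the following property. If $Q$ vanishes along $\gamma$ to order at least $T$ at $z=0,\dots,S-1$, then
\[ \|Q\|(\gamma(z))\leq3^{-ST}e^{cdS^2}\sup\|Q\|\qquad\text{for }0\leq z\leq S.\]
\end{lemma}

\begin{proof}
The vector field $u$ extends to the compact manifold $\bar G(\C)$. So $\gamma'$ is bounded in the Fubini--Study metric. If $\theta$ is a local holomorphic coordinate vector of $\gamma$, the Laplacian of $\log\|\theta\|$ is a constant multiple of $\|\gamma'\|^2$. Hence $c'|z|^2-\log\|\theta\|$ is subharmonic for a fixed $c'>0$. It follows that
\[ v(z)=\log\|Q\|(\gamma(z))+c'd|z|^2-T\sum_{s=0}^{S-1}\log|z-s|\]
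extends to a subharmonic function on $\C$, or is identically $-\infty$. We have $|z-s|\geq3S$ on the circle $|z|=4S$, and $|z-s|\leq S$ on $[0,S]$. The maximum principle gives the claim with $c=16c'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ast}}

We recall Siegel's Lemma for a number field $K$ \cite[Chapter~I, \S2]{lang}. Consider $r$ homogeneous linear equations in $q\geq2r$ unknowns, with coefficients in $\Oh_K$ whose conjugates are bounded by $B\geq1$. Then there is a non-zero solution in $\Oh_K^q$ whose conjugates are bounded by $c_KqB$.

\subsubsection*{The Points}
If $\exp(u)$ is torsion, replace $u$ by a non-zero rational multiple such that $\Q u\cap\ker(\exp)=\Z u$. Put $c_1=2\,n!\,|\Ah|\,(n+2)^{n-1}$ and fix an integer
\[ N>2^nc_0c_1.\]
The point $p=\exp(u/N)$ is algebraic, because multiplication by $N$ is a finite morphism. Let $K$ be a number field containing coordinates of $p$ and the coefficients of the $R_{ij}$ and the $A_j$.

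Let $S$ be a large integer. From now on, implied constants may depend on all the data fixed so far, but not on $S$. Put
\[ \Sigma=\{\exp(su)\mid s=0,\dots,S-1\},\qquad\Sigma'=\{sp\mid s=0,\dots,NS-1\}.\]
The number $m=|\Sigma|$ is $1$ in the torsion case and $S$ otherwise. In both cases $|\Sigma'|=Nm$.

We construct non-zero coordinate vectors $\xi_s\in\Oh_K^{\ell+1}$ of the points $sp$ recursively, by applying an addition law to $sp=\lfloor s/2\rfloor p+\lceil s/2\rceil p$. Each step multiplies the larger value of $\lambda$ by at most a constant, and the depth of the recursion is $\lceil\log_2s\rceil$. So there is a fixed integer $\kappa\geq2$ such that $\lambda(\xi_s)=O(S^\kappa)$ for $s<NS$. We choose
\[ T=S^{n(\kappa+1)},\qquad D=\bigl\lceil(c_1mT^{n-1})^{1/n}\bigr\rceil.\]
Since $m\leq S$, we have
\begin{equation}\label{eq:param}
DS^\kappa=O(T),\qquad\log T=O(\log S).
\end{equation}

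\subsubsection*{The Auxiliary Polynomial}
We look for a homogeneous $P\in\Oh_K[X_0,\dots,X_n]$ of degree $D$ with $\Sigma\subset Z_{n+1}$. By Lemma~\ref{lem:ideal}, this means that the $P_{A,t}$ with $|t|\leq(n+1)T$ vanish at $m$ of the vectors $\xi_s$. These are at most $|\Ah|\,m\,((n+2)T)^{n-1}$ linear equations. The number of unknowns is $\binom{D+n}{n}\geq D^n/n!$, which is at least twice as large. By \eqref{eq:size}, \eqref{eq:value} and \eqref{eq:param}, the coefficients of the system have $\lambda=O(T\log S)$. Siegel's Lemma gives a solution $P\neq0$ with
\[ \lambda(P)=O(T\log S).\]
It is not identically zero on $G$, since $y_1,\dots,y_n$ are algebraically independent.

\subsubsection*{Extrapolation}
We claim that $\Sigma'\subset Z_n$. Let $Q=P_{A,t}$ with $|t|\leq nT$, and let $0\leq s<NS$. By \eqref{eq:size}, \eqref{eq:value} and \eqref{eq:param}, the quantities $\lambda(Q)$, $D\lambda(\xi_s)$ and $\lambda(Q(\xi_s))$ are all $O(T\log S)$.

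In each chart, $Q$ is a section of $\Ih_{nT}$. Its derivatives of order at most $T$ along $u$ are therefore $\C$-linear combinations of sections of $\Ih_{(n+1)T}$, and so vanish on $\Sigma$. Thus Lemma~\ref{lem:schwarz} applies. As $\sup\|Q\|\leq L(Q)$ and $DS^2=O(T)$, it gives
\[ |Q(\xi_s)|=\|\xi_s\|^{aD}\,\|Q\|(\gamma(s/N))\leq3^{-ST}e^{O(T\log S)}.\]
The other conjugates of $Q(\xi_s)\in\Oh_K$ are bounded by $e^{O(T\log S)}$. For large $S$ its norm has absolute value less than $1$, so $Q(\xi_s)=0$. The claim follows from Lemma~\ref{lem:ideal}.

\subsubsection*{The Contradiction}
For large $S$ we have $T>c_0D$ by \eqref{eq:param}. Proposition~\ref{prop:mult} gives
\[ Nm=|\Sigma'|\leq c_0D^n/T^{n-1}\leq2^nc_0c_1m.\]
This contradicts the choice of $N$ and proves Theorem~\ref{thm:ast}.\qed

\section{Periods of $1$-Motives}\label{sec:motives}

We recall the definitions from \cite[10.1]{deligne}. A $1$-motive $M=[L\xrightarrow{v}G]$ is a homomorphism from a free abelian group of finite rank to the $\Qbar$-points of a semi-abelian variety. A \emph{vector extension} of $M$ is an extension $E$ of $G$ by a vector group, together with a lift $L\to E$ of $v$. There is a universal one, with projection $\pi:M^\natural\to G$ and lift $v^\natural$. It admits a unique homomorphism to every $E$ which lies over $G$ and respects the lifts. The realisations are
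\begin{align*}
V_\dR(M)&=\Lie(M^\natural),\\
V_\sing(M)&=\{(l,w)\in L\times\Lie(G)_\C\mid\exp(w)=v(l)\}\otimes\Q.
\end{align*}
They are exact and faithful on the abelian category of $1$-motives up to isogeny. For $\sigma=(l,w)$, the vector $w$ has a unique lift $u\in\Lie(M^\natural)_\C$ with $\exp(u)=v^\natural(l)$. The period of $\omega\in V_\dR(M)^\vee$ is $\int_\sigma\omega=\omega(u)$.

\begin{prop}\label{prop:sub}
If $\int_\sigma\omega=0$, then there is a submotive $i:M_1\to M$ with $\sigma\in i_*V_\sing(M_1)$ and $i^*\omega=0$.
\end{prop}

\begin{proof}
After scaling, $\sigma=(l,w)$ as above. Theorem~\ref{thm:ast} gives a connected subgroup $H\subset M^\natural$ on which $\omega$ vanishes, with $u\in\Lie(H)_\C$. Put
\[ L_1=(v^\natural)^{-1}(H),\qquad M_1=[L_1\to\pi(H)].\]
Then $l\in L_1$ and $w\in\Lie(\pi(H))_\C$, so $\sigma$ comes from $M_1$.

The group $H\cap\ker\pi$ is a vector group. Hence $H$ is a vector extension of $M_1$ and receives a map from $M_1^\natural$. The composite $M_1^\natural\to H\subset M^\natural$ is the map induced by $i$. This follows from uniqueness, applied to the vector extension $\pi^{-1}(\pi(H))$ of $M_1$. Therefore $i^*\omega=0$.
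\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By (A), every formal period has the shape $\sum_j[\sigma_j,\omega_j]$, with symbols on motives $M_j$. Put $\sigma=(\sigma_j)$ and $\omega=(\omega_j)$ on $\bigoplus M_j$. By (B) for the inclusions of the summands, the formal period equals $[\sigma,\omega]$. If its value is zero, Proposition~\ref{prop:sub} gives
\[ [\sigma,\omega]=[i_*\sigma',\omega]=[\sigma',i^*\omega]=0.\]
Only a direct sum and a subobject were used.
\end{proof}

\begin{cor}[{\cite[Theorem~9.7]{HW}}]
For every $\sigma\in V_\sing(M)$ there is a unique submotive $M_1$ such that $\sigma\in V_\sing(M_1)$ and the annihilator of $\sigma$ in $V_\dR(M)^\vee$ is $V_\dR(M/M_1)^\vee$.
\end{cor}

\begin{proof}
Take $M_1$ minimal with $\sigma\in V_\sing(M_1)$. Every form which restricts to zero on $M_1$ annihilates $\sigma$. The converse follows from Proposition~\ref{prop:sub}, applied to $M_1$, and minimality. Finally, the annihilator determines $V_\dR(M_1)$ and hence $M_1$.
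\end{proof}

\section{Periods of Algebraic Varieties}\label{sec:varieties}

\subsection{The Case of Curves}

We write $\sigma\sim\sigma'$ if the chain $\sigma-\sigma'$ is a boundary with rational coefficients. The next proposition exhibits the morphisms responsible for a given relation.

\begin{prop}\label{prop:abel}
Consider finitely many smooth connected affine curves $C_i$, with forms $\omega_i\in\Omega^1(C_i)$ and admissible paths $\gamma_i$. Assume that $\sum_i\int_{\gamma_i}\omega_i=0$. Then there are finitely many smooth connected affine curves $B_k$, admissible paths $\beta_k$ on them, and morphisms $p_{ijk}:B_k\to C_i$ such that
\[ \gamma_i\sim\sum_{j,k}p_{ijk}\circ\beta_k\quad\text{for every }i,\qquad\sum_{i,j}p_{ijk}^*\omega_i=0\quad\text{for every }k.\]
\end{prop}

\begin{proof}
Choose $\mm_i$ so large that $H^0(\bar C_i,\Omega^1(\mm_i))$ contains $\omega_i$ and maps onto $H^1_\dR(C_i)$. Let $\phi_i:C_i\to J_i$ be the map to the generalised Jacobian, and write $\omega_i=\phi_i^*\eta_i$ with $\eta_i$ invariant. Define $u_i\in\Lie(J_i)_\C$ by
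\begin{equation}\label{eq:ui}
\zeta(u_i)=\int_{\gamma_i}\phi_i^*\zeta\qquad\text{for all invariant forms $\zeta$ on $J_i$.}
\end{equation}
On $G=\prod J_i$ put $u=(u_i)$ and $\eta=\sum\pr_i^*\eta_i$. Then $\exp(u)$ is algebraic and $\eta(u)=0$. By Theorem~\ref{thm:ast}, $u$ is tangent to a connected subgroup $H$ on which $\eta$ vanishes.

Take $e$ so large that Lemma~\ref{lem:sym} applies to every $C_i$, and consider
\[ s:\ \prod_iC_i^e\longrightarrow\prod_iC_i^{(e)}\xrightarrow{\ \bar s\ }G.\]
For $\tau=0,1$ let $E(\tau)$ be the tuple of divisors $\gamma_i(\tau)+(e-1)\gamma_i(0)$. Put $b=\bar s(E(0))\in G(\Qbar)$. The path $\tau\mapsto b+\exp(\tau u)$ lies in $b+H$ and ends at $\bar s(E(1))$.

The map $\bar s$ is a surjective submersion with connected fibres. We can therefore lift this path piece by piece through local sections. Using paths inside fibres, we join the pieces to each other and to $E(0)$ and $E(1)$. The resulting path lifts further to $\prod C_i^e$, because paths lift along the quotient by a finite group \cite[Chapter~II, Theorem~6.2]{bredon}. We obtain an admissible path $\delta=(\delta_{ij})$ on the variety
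\[ Z=s^{-1}(b+H)\subset\prod_iC_i^e.\]

By the choice of end points, $\sum_j\delta_{ij}-\gamma_i$ is a cycle on $C_i$. Up to pauses, $s\circ\delta$ is the path $b+\exp(\tau u)$. Hence $\sum_j\int_{\delta_{ij}}\phi_i^*\zeta=\zeta(u_i)$ for all invariant $\zeta$. By \eqref{eq:ui} and the choice of $\mm_i$, the cycle pairs to zero with all of $H^1_\dR(C_i)$. The period pairing is perfect, so $\gamma_i\sim\sum_j\delta_{ij}$.

Now apply Lemma~\ref{lem:paths} to $\delta$ on $Z$. It gives $f_k:B_k\to Z$ and $\beta_k$ with $\delta\sim\sum_kf_k\circ\beta_k$. Put $p_{ijk}=\pr_{ij}\circ f_k$. The first formula follows by projection. The second holds because $s\circ f_k$ takes values in $b+H$, so that
\[ \sum_{i,j}p_{ijk}^*\omega_i=(s\circ f_k)^*\eta=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For affine $C$, the group $H^1_\dR(C,D)$ is the cokernel of the natural map $\Oh(C)\to\Omega^1(C)\oplus\Oh(D)$. Since $\Oh(C)\to\Oh(D)$ is surjective, every class is represented by a pair $(\omega,0)$, and its periods are the integrals of $\omega$.

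For a chain $\sigma$ whose boundary is supported in $D$, we write $[\sigma,\omega]$ for the resulting symbol. By (B) for $(C,D)\to(C,D')$, it does not change when $D$ is enlarged. It depends on $\sigma$ only up to $\sim$, and it satisfies (B) for every morphism of curves.

Relative homology is generated by admissible paths, closed or not. Scalars can be absorbed into the forms, and (B) lets us pass to connected components. So every formal period has the shape $\sum_i[\gamma_i,\omega_i]$, with admissible paths on connected curves. If its value is zero, Proposition~\ref{prop:abel} gives
\[ \sum_i[\gamma_i,\omega_i]=\sum_{i,j,k}[p_{ijk}\circ\beta_k,\omega_i]=\sum_k\Bigl[\beta_k,\sum_{i,j}p_{ijk}^*\omega_i\Bigr]=0.\qedhere\]
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The formal periods of class (2) map to those of class (3), compatibly with evaluation. By part (2), it suffices to show that this map is surjective.

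Consider first a symbol $[\sigma,\omega]$ of $(X,Y,1)$. Every path component of $X(\C)$ and of $Y(\C)$ contains an algebraic point. So by (A) we may assume that $\sigma$ is an admissible path which is closed or has its end points in $Y$. Write $\sigma\sim\sum f_k\circ\beta_k$ as in Lemma~\ref{lem:paths}. Let $D_k\subset B_k$ be the set of end points of $\beta_k$, and put $Y'=Y\cup\bigcup f_k(D_k)$.

As $Y'$ is the disjoint union of $Y$ and a finite set, we have $H^1_\dR(Y',Y)=0$. Hence $\omega$ lifts to some $\omega'\in H^1_\dR(X,Y')$. Relation (B) for $(X,Y)\to(X,Y')$ and for $f_k:(B_k,D_k)\to(X,Y')$ gives
\[ [\sigma,\omega]=[\sigma,\omega']=\sum_k[\beta_k,f_k^*\omega'].\]

In degree $0$, homology is generated by algebraic points. By (A) and (B), every symbol is a multiple of the symbol $[1,1]$ of the pair $(\{1\},\emptyset)$. The inclusion $(\{1\},\emptyset)\to(\{0,1\},\{0\})$ induces isomorphisms in homology and cohomology. It sends the class of the point to the boundary of the unit interval. Relation (C) for $\A^1\supset\{0,1\}\supset\{0\}$ now identifies our symbol with a symbol of $(\A^1,\{0,1\},1)$.
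\end{proof}

\subsection{Transcendence}

\begin{cor}[{\cite[Theorem~13.9]{HW}}]
Let $\omega$ be a rational form on a smooth connected projective curve, and let $C$ be the complement of its poles. Let $\sigma$ be an integral chain on $C$ with boundary in $C(\Qbar)$. Then $\alpha=\int_\sigma\omega$ is algebraic if and only if $\omega=df+\omega'$ with $f\in\Oh(C)$ and $\int_\sigma\omega'=0$.
\end{cor}

\begin{proof}
Such a decomposition gives $\alpha=f(\partial\sigma)\in\Qbar$. Conversely, let $\alpha$ be algebraic. If $C$ is affine and $\partial\sigma\neq0$, interpolation provides $f\in\Oh(C)$ with $f(\partial\sigma)=\alpha$. This observation is due to Masser; see \cite[Chapter~13]{HW}.

In the remaining cases we show that $\alpha=0$, so that a constant $f$ will do. Write $\omega=\phi^*\eta$ as in Section~\ref{ssec:jac}, and attach $u\in\Lie(J)_\C$ to $\sigma$ as in \eqref{eq:ui}. Theorem~\ref{thm:ast} gives a connected subgroup $H\subset J\times\Ga$ which is tangent to $(u,1)$ and on which $\eta-\alpha\,dt$ vanishes.

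If $\partial\sigma=0$, then $H$ contains $\exp(u,1)=(0,1)$. If $C$ is projective, then $J$ is an abelian variety, and $H$ cannot embed into $J$ because it maps onto $\Ga$. In both cases $H$ meets $0\times\Ga$ non-trivially and therefore contains it. Hence $\alpha=0$.
\end{proof}

\end{document}
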